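# Broadcast in Dynamic Trees: Degree, Height and Root Changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study broadcast in networks where an adversary chooses a new spanning tree on $n$ nodes in every round. The broadcast time is the number of rounds until some node has been heard of by all nodes. Schwarz, Zeiner and Schmid showed that it is at most $\lceil (n-1)/2\rceil$ on undirected paths, and asked whether the same holds for all undirected trees. We show that it does not: trees of maximum degree four can force $3n/5-O(1)$ rounds. They also asked how the broadcast time of rooted trees depends on degree and diameter. We prove that the worst case is $(c+o(1))n$ for a constant $c$, that binary trees attain the same constant, and that trees of bounded height come arbitrarily close to it. Finally, we show that the worst case is exactly $\lfloor 3n/2\rfloor-2$ if the root changes at most once.

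## 1 Introduction

In wireless and mobile systems, the links between processes change while a protocol runs. A standard way to obtain guarantees for such systems is to let an adversary choose the communication graph of each round, subject to a connectivity requirement [2,5]. One of the most basic quantities in this model is the *broadcast time*, i.e., the number of rounds after which the identifier of some node has reached every node.

Additional edges can only help, so the worst case is a spanning tree in each round. If links are symmetric, these are *undirected trees*, and we obtain the 1-interval-connected networks of [5]. If links are directed, they are *rooted trees*, with all arcs pointing away from the root.

The broadcast time is known exactly when every tree is a path: it is $\lceil (n-1)/2\rceil$ in the undirected case and $n-1$ in the rooted case [6]. However, much less is known once the trees may branch. Schwarz, Zeiner and Schmid [6, Sect. 7] ask whether their bound for undirected paths extends to undirected trees. They also ask whether the worst-case broadcast time is tied to the degree or the diameter of the individual graphs.

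In this paper, we answer the first question negatively, and we answer the second one for rooted trees, at the level of the leading constant.

**Motivating Example: Keeping Four Nodes Apart.** To prevent broadcast, it suffices that four fixed nodes have no identifier in common. Reading time backwards, we can let these nodes emit marks $1,2,3,4$ that flood the network, and the adversary must ensure that no node collects all of them.

Suppose that some nodes carry only mark $2$, some carry only mark $3$, and some carry both. All three groups must be attached to the rest of the tree. If the adversary attaches them to the same unmarked node, then this node is the only one that they affect in the current round. Our undirected construction uses such nodes of degree four to set aside some nodes with few marks, which pay for additional rounds later.

**Contributions.** Let $U(n)$ and $B(n)$ be the worst-case broadcast times for undirected and rooted trees, respectively.

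1. We prove that $U(n)\ge 12\lfloor n/20\rfloor$, already for trees of maximum degree four (Theorem 1).
2. We prove that $B(n)/n$ converges to a constant $c$. The limit is the same for trees of out-degree two, and it is approached by trees of bounded height (Theorem 2).
3. We determine the exact broadcast time of rooted trees whose root changes at most once (Theorem 3). It equals the best known lower bound on $B(n)$.

We do not determine $c$, and we do not claim that the constant $3/5$ is optimal.

**Related work.** In 1-interval-connected networks, every node reaches all others within $n-1$ rounds [5]. Together with the static path, this gives $\lceil (n-1)/2\rceil\le U(n)\le n-1$.

For rooted trees, an $O(n\log n)$ upper bound follows from work of Charron-Bost and Schiper [2] and of Charron-Bost, Függer and Nowak [1]. It was improved to $O(n\log\log n)$ by Függer, Nowak and Winkler [4], and to a linear bound by El-Hayek, Henzinger and Schmid [3]. With the lower bound of [6, Theorem 4.8] and the upper bound of [3, Theorem 3.6], we have

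$$\lfloor 3n/2\rfloor-2\;\le\;B(n)\;\le\;\lceil(1+\sqrt2)\,n\rceil. \tag{1}$$

The closest work to ours is [6]. Its lower-bound sequence uses three different roots, and the sequence in our Lemma 6 is a variant of it with two roots. The duality between broadcast and convergecast behind Lemma 2 is also noted there. Our upper bound in Theorem 3 uses the growth of in- and out-neighborhoods together with a double count, as does [3]. While [3] counts the knowledge of the roots, we count the knowledge of a sequence of nodes that inform the last root.

**Outline.** Section 2 defines the model and the certificates that we use for lower bounds. Section 3 treats undirected trees. Section 4 considers the degree and height of rooted trees, and Section 5 considers a single change of root. Section 6 concludes.

## 2 Preliminaries

Let $V$ be a set of $n\ge2$ nodes. A *graph* is a set of arcs on $V$, and an undirected edge stands for the two arcs between its endpoints. All trees span $V$. In a *rooted tree*, arcs lead from parents to children, and the *height* is the largest number of arcs on a directed path.

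**Broadcast.** Given graphs $G_1,G_2,\dots$, the *knowledge* of node $x$ after round $t$ is defined by

$$K_0(x)=\{x\},\qquad K_t(x)=K_{t-1}(x)\cup\bigcup_{(y,x)\in G_t}K_{t-1}(y).$$

We write $S_t(y)=\{x\mid y\in K_t(x)\}$. A sequence $G_1,\dots,G_t$ is *blocking* if $S_t(y)\neq V$ for all $y$. The worst-case broadcast time of a class of sequences is one more than the maximal length of a blocking sequence in the class.

The following fact is standard [3,6].

**Lemma 1.** *In a rooted tree with root $r$, every set $X$ with $r\in X\neq V$ has an outgoing arc. In particular, if the root of $G_t$ lies in $S_{t-1}(y)\ne V$, then $|S_t(y)|>|S_{t-1}(y)|$.*

*Proof.* The path from $r$ to a node outside $X$ contains such an arc. ∎

**Markings.** Let $A$ be a finite set of *marks*. A *marking* is a map $\lambda:V\to2^A$. A graph $H$ transforms it by copying marks against the direction of the arcs:

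$$(H\lambda)(x)=\lambda(x)\cup\bigcup_{(x,y)\in H}\lambda(y).$$

Thus marks are copied to all neighbors in an undirected tree, and from children to parents in a rooted tree.

**Lemma 2.** *Let $\lambda_0$ be a marking in which every mark of $A$ occurs, and let $\lambda_j=H_j\lambda_{j-1}$ for $1\le j\le t$. If $\lambda_t(x)\ne A$ for all $x$, then the reversed sequence $H_t,\dots,H_1$ is blocking.*

*Proof.* Let $G_i=H_{t+1-i}$, and assume that $S_t(y)=V$ for some $y$. Let $a\in A$, and choose $z$ with $a\in\lambda_0(z)$. Since $y\in K_t(z)$, there are nodes $y=x_0,\dots,x_t=z$ such that $x_{i-1}=x_i$ or $(x_{i-1},x_i)\in G_i$ for each $i$. Induction on $j$ gives $a\in\lambda_j(x_{t-j})$, so $a\in\lambda_t(y)$. Hence $\lambda_t(y)=A$, a contradiction. ∎

## 3 A Lower Bound for Undirected Trees

In this section, we construct a long blocking sequence with marks $A=\{1,2,3,4\}$. We write subsets of $A$ as strings, e.g., $23$ for $\{2,3\}$.

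### 3.1 Trees Built from Classes

Given a marking $\lambda$, the *class* $D\subseteq A$ consists of the nodes $x$ with $\lambda(x)=D$. We arrange every non-empty class in a path, in arbitrary order, and denote the ends of this path by $p_D$ and $q_D$. They are distinct if the class has at least two nodes. A *link* is an edge between nodes of different classes.

**Lemma 3.** *Suppose that a set of links forms a tree on the non-empty classes of $\lambda$. Then the links and the class paths form a tree $H$ on $V$. Moreover, $(H\lambda)(x)$ is the union of $\lambda(x)$ and the sets $\lambda(y)$ for all links $\{x,y\}$.*

*Proof.* Joining disjoint paths along a tree gives a tree. An edge of a class path joins two nodes with the same marks, so it contributes nothing. ∎

**Example 1.** Suppose that $p_1$ is linked to $p_4$, $p_{12}$ and $p_{124}$. Then $p_1$ has degree at most four and moves to class $124$. Its neighbor on the path of class $1$ only receives mark $1$ from it, since marks travel one edge per round.

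### 3.2 The Construction

Let $n=20k+d$ with $k\ge1$ and $0\le d<20$. Initially, class $1$ has $1+d$ nodes, classes $2$, $3$ and $4$ have one node each, and all other nodes are in class $\emptyset$.

The construction has five stages. In every round, we rebuild the class paths for the current marking and add the links of the current stage. A link in brackets is omitted if its second class is empty. We write $D\to D'$ if one node moves from class $D$ to class $D'$ in each round.

**Stage 1 ($2k-1$ rounds).** Choose distinct nodes $e_1,\dots,e_4$ of class $\emptyset$.

- Links: $\{e_i,p_i\}$ for $i=1,\dots,4$.
- Effect: $\emptyset\to1$, $\ \emptyset\to2$, $\ \emptyset\to3$, $\ \emptyset\to4$.

**Stage 2 ($4k$ rounds).** Choose an inner node $e$ of the path of class $\emptyset$.

- Links: $\{p_\emptyset,p_2\}$, $\{p_\emptyset,p_3\}$, $\{e,p_1\}$, $\{q_\emptyset,p_4\}$, $[\{p_\emptyset,p_{23}\}]$.
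- Effect: $\emptyset\to23$, $\ \emptyset\to1$, $\ \emptyset\to4$.

**Stage 3 ($k$ rounds).**

- Links: $\{p_1,p_2\}$, $\{q_2,q_3\}$, $\{p_3,p_4\}$, $\{q_2,p_{23}\}$, $[\{p_1,p_{12}\}]$, $[\{p_4,p_{34}\}]$.
- Effect: $1\to12$, $\ 2\to12$, $\ 2\to23$, $\ 3\to23$, $\ 3\to34$, $\ 4\to34$.

**Stage 4 ($3k$ rounds).**

- Links: $\{p_1,p_{12}\}$, $\{p_1,p_{23}\}$, $\{p_4,q_{23}\}$, $\{p_4,p_{34}\}$, $[\{p_{23},p_{123}\}]$, $[\{q_{23},p_{234}\}]$.
- Effect: $1\to123$, $\ 23\to123$, $\ 23\to234$, $\ 4\to234$.

**Stage 5 ($2k$ rounds).**

- Links: $\{p_1,p_4\}$, $\{p_1,p_{12}\}$, $\{p_{12},p_{123}\}$, $\{p_4,p_{34}\}$, $\{p_{34},p_{234}\}$, $[\{p_1,p_{124}\}]$, $[\{p_4,p_{134}\}]$.
- Effect: $1\to124$, $\ 4\to134$, $\ 12\to123$, $\ 34\to234$.

*Table 1. Class sizes at the start and after each stage. Empty cells and unlisted classes have size zero.*

| Class | Start | Stage 1 | Stage 2 | Stage 3 | Stage 4 | Stage 5 |
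|---|---|---|---|---|---|---|
| $\emptyset$ | $20k-4$ | $12k$ | | | | |
| $1$ | $1+d$ | $2k+d$ | $6k+d$ | $5k+d$ | $2k+d$ | $d$ |
| $4$ | $1$ | $2k$ | $6k$ | $5k$ | $2k$ | |
| $2$, $3$ (each) | $1$ | $2k$ | $2k$ | | | |
| $23$ | | | $4k$ | $6k$ | | |
| $12$, $34$ (each) | | | | $2k$ | $2k$ | |
| $123$, $234$ (each) | | | | | $6k$ | $8k$ |
| $124$, $134$ (each) | | | | | | $2k$ |

**Theorem 1.** *For $n\ge20$, there is a blocking sequence of $12\lfloor n/20\rfloor-1$ undirected trees of maximum degree at most four. Hence $U(n)\ge12\lfloor n/20\rfloor=3n/5-O(1)$.*

*Proof.* We show by induction over the rounds that the links are well defined, form a tree on the non-empty classes, and have the stated effect. The class sizes then change linearly within each stage, between the values in Table 1.

*All required nodes exist.* If a class loses $j$ nodes per round during a stage, then it has at least $j$ nodes before each round of that stage, because its final size is non-negative. The links need several distinct nodes of one class only in the following cases:

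- four nodes of class $\emptyset$ in Stage 1;
- three nodes of class $\emptyset$ in Stage 2;
- two nodes of each of the classes $2$ and $3$ in Stage 3;
- two nodes of class $23$ in Stage 4.

In each case, this is the number of nodes that the class loses per round. Every other class in an unbracketed link either loses one node per round, or is non-empty at the start of the stage and loses none.

*The links form a tree.* In Stages 1 and 2, they form a star with center $\emptyset$. In the other stages they are as follows:

- Stage 3: the path $(12,1,2,3,4,34)$, with $23$ attached to $2$.
- Stage 4: the path $(12,1,23,4,34)$, with $123$ and $234$ attached to $23$.
- Stage 5: the path $(123,12,1,4,34,234)$, with $124$ attached to $1$ and $134$ attached to $4$.

By Table 1, each of these trees contains all classes that are non-empty before a round of its stage. The second class of a bracketed link is always a leaf, so omitting it leaves a tree. Thus Lemma 3 applies, and taking unions along the links gives the stated effects.

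*Degrees.* An end of a class path has at most one path edge and at most three links. An inner node has two path edges and at most one link.

The five stages take $(2k-1)+4k+k+3k+2k=12k-1$ rounds, and no node ends in class $1234$. By Lemma 2, the reversed sequence is blocking. ∎

**Example 2.** For $n=20$, every sequence of undirected paths completes a broadcast within $10$ rounds [6, Theorem 5.1]. The sequence of Theorem 1 has not completed one after $11$ rounds.

## 4 Degree and Height of Rooted Trees

We now show that any blocking sequence of rooted trees can be slowed down. Each node is replaced by a group of nodes, and the information that it would receive in one round is handed to the members of the group one at a time. The shape of the tree within a group is largely irrelevant, which lets us control either the height or the degree.

**Lemma 4.** *Suppose that there is a blocking sequence of $t$ rooted trees on $m$ nodes, and let $n\ge m^2$. Then there are blocking sequences on $n$ nodes that consist of*

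1. *$t\lfloor n/m\rfloor$ rooted trees of height at most $m$, and*
2. *$t(\lfloor n/m\rfloor-m)$ rooted trees with out-degree at most two and at most $m$ leaves.*

*Proof.* Let $T_1,\dots,T_t$ be the given sequence on $\{1,\dots,m\}$, with knowledge sets $K_j(x)$. Partition $V$ into groups $V_1,\dots,V_m$ of size at least $\lfloor n/m\rfloor$ each, and enumerate $V_x$ as $v_{x,1},\dots,v_{x,|V_x|}$.

Let $N=\lfloor n/m\rfloor$ for item 1, and $N=\lfloor n/m\rfloor-m$ for item 2. We replace $T_j$ by a phase of $N$ rounds. The tree for round $i$ of phase $j$ is defined as follows.

*For item 1,* the node $v_{x,i}$ is the parent of all other nodes of $V_x$. It is also the parent of $v_{y,i}$ for every child $y$ of $x$ in $T_j$. This tree has height at most $(m-1)+1$.

*For item 2,* each group forms the path
$$v_{x,i}\to v_{x,i+1}\to\dots\to v_{x,|V_x|}\to v_{x,1}\to\dots\to v_{x,i-1}.$$
The nodes $v_{y,i}$, where $y$ ranges over the at most $m-1$ children of $x$ in $T_j$, get distinct parents among $v_{x,N+1},\dots,v_{x,N+m-1}$. Every node has at most two children, and only the last nodes of the $m$ paths can be leaves.

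Both trees have the following properties:

- **(a)** If $l>i$, then the parent of $v_{x,l}$ is some $v_{x,l'}$ with $l'\ge i$.
- **(b)** An arc that enters $V_x$ from another group starts at some $v_{z,l}$, where $l\ge i$ and $z$ is the parent of $x$ in $T_j$.

For a node $v$, let $\Gamma(v)$ be the set of all $y$ such that $v$ currently knows a node of $V_y$. We claim that after $i-1$ rounds of phase $j$, for $1\le i\le N+1$,

$$\Gamma(v_{x,l})\subseteq K_{j-1}(x)\ \text{ if } l\ge i,\qquad \Gamma(v_{x,l})\subseteq K_j(x)\ \text{ for all } l.$$

This holds at the start of the first phase. Round $i$ preserves the first inclusion for $l\ge i+1$ by (a). It preserves the second inclusion by (b), since $K_{j-1}(z)\subseteq K_j(x)$. The second inclusion at the end of phase $j$ gives both inclusions at the start of phase $j+1$.

If a node of $V_y$ were known to all nodes at the end, then $y\in K_t(x)$ would hold for all $x$. This is impossible because $T_1,\dots,T_t$ is blocking. ∎

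Let $B_{\mathrm{bin}}(n)$ be the worst-case broadcast time for rooted trees of out-degree at most two, and let $B_h(n)$ be the one for rooted trees of height at most $h$. Define

$$c=\sup_{m\ge2}\frac{B(m)-1}{m}.$$

By (1), we have $3/2\le c\le1+\sqrt2$.

**Theorem 2.** *We have*
$$\lim_{n\to\infty}\frac{B(n)}{n}\;=\;\lim_{n\to\infty}\frac{B_{\mathrm{bin}}(n)}{n}\;=\;\lim_{h\to\infty}\,\liminf_{n\to\infty}\frac{B_h(n)}{n}\;=\;c.$$

*Proof.* By the definition of $c$, we have $B(n)\le cn+1$, and the same bound holds for $B_{\mathrm{bin}}(n)$ and $B_h(n)$.

Conversely, fix $m$ and apply Lemma 4 with $t=B(m)-1$. For $n\ge m^2$ and $h\ge m$, we get
$$B_{\mathrm{bin}}(n)>(B(m)-1)(\lfloor n/m\rfloor-m),\qquad B_h(n)>(B(m)-1)\lfloor n/m\rfloor.$$
After division by $n$, both right-hand sides converge to $(B(m)-1)/m$. Taking the supremum over $m$ and using $B(n)\ge B_{\mathrm{bin}}(n)$ proves the claim. ∎

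Out-degree one gives broadcast time $n-1$ [6, Theorem 4.5]. Hence the leading constant jumps from $1$ to $c$ at out-degree two and does not change afterwards. Likewise, for every $\varepsilon>0$, trees whose diameter is independent of $n$ force $(c-\varepsilon)n$ rounds for all large $n$.

## 5 Rooted Trees with One Change of Root

Restricting the shape of the trees does not bring us closer to the value of $c$. In this section, we allow arbitrary shapes and restrict the movement of the root instead.

The main observation is that keeping a node $g$ uninformed has a price. If $g$ has not heard of any root for a long time, then one of the identifiers it knows has already spread widely.

**Lemma 5.** *Let $G_1,\dots,G_a$ be rooted trees, and let $g$ be a node such that $K_a(g)$ contains none of their roots. Then some $y\in K_a(g)$ satisfies*
$$|S_a(y)|\ge\frac{(a+1)(a+2)}{2(n-1)}.$$

*Proof.* For a node $x$ and $t\le a$, let $P_t(x,t)=\{x\}$. For $s=t,\dots,1$, let $P_{s-1}(x,t)$ consist of $P_s(x,t)$ and the parents in $G_s$ of its members. By the definition of knowledge,
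$$K_t(x)=\bigcup_{z\in P_s(x,t)}K_s(z)\qquad\text{for }0\le s\le t. \tag{2}$$
In particular, $P_0(x,t)=K_t(x)$.

Suppose that $K_t(x)\subseteq K_a(g)$. Then no set $P_s(x,t)$ contains a root. Applying Lemma 1 to the complements of these sets gives
$$P_t(x,t)\subsetneq P_{t-1}(x,t)\subsetneq\dots\subsetneq P_0(x,t),\qquad\text{so}\quad |K_t(x)|\ge t+1. \tag{3}$$

Let $x_a=g$. By (3), we can choose $x_s\in P_s(g,a)\setminus P_{s+1}(g,a)$ for $0\le s<a$, and the nodes $x_0,\dots,x_a$ are distinct. By (2), we have $K_s(x_s)\subseteq K_a(g)$. Hence (3) also applies to $x_s$ at time $s$, and gives $|K_s(x_s)|\ge s+1$. Therefore
$$\sum_{y\in K_a(g)}|S_a(y)|=\sum_{x\in V}|K_a(x)\cap K_a(g)|\ge\sum_{s=0}^a|K_s(x_s)|\ge\frac{(a+1)(a+2)}2.$$

Finally, $|K_a(g)|\le n-1$, since this set misses a root if $a\ge1$ and is a singleton otherwise. The claim follows by averaging. ∎

Next, we show that the lower bound in (1) can be attained with only two roots.

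**Lemma 6.** *There is a blocking sequence of $\lfloor3n/2\rfloor-3$ rooted trees in which the root changes at most once.*

*Proof.* Let $V=\{0,\dots,n-1\}$ and $p=\lfloor n/2\rfloor-1$, so that $2p\le n-2$. We use the marks $0,\dots,p$ and $*$. Initially, node $i\le p$ carries mark $i$, and node $n-1$ carries $*$. Let $R_\alpha$ be the current set of nodes with mark $\alpha$. We apply three trees in turn.

1. For $p$ rounds, the root is $n-1$, and the parent of any other node $x$ is $x+1$. Afterwards, $R_i=[i,i+p]$ and $R_*=\{n-1\}$.
2. For $n-2-p$ rounds, the root is $p$. The parent of $x$ is $x+1$ if $x<p$, and $x-1$ if $x>p$. Each $R_i$ is an interval containing $p$, so it does not change. Afterwards, $R_*=[p+1,n-1]$.
3. For $p$ rounds, the root is $p$, and the parent of any other node $x$ is $(x+1)\bmod n$. The set $R_0=[0,p]$ does not change. Afterwards, $R_*=V\setminus\{p\}$ and $R_i\subseteq\{i,\dots,i+2p\}$ modulo $n$.

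At the end, node $p$ lacks mark $*$, and all nodes above $p$ lack mark $0$. For $1\le i\le p$, node $i-1$ lacks mark $i$, because $2p\le n-2$. By Lemma 2, the reversed sequence is blocking. It has length $n-2+p=\lfloor3n/2\rfloor-3$, and its root is first $p$ and then $n-1$. ∎

**Theorem 3.** *For every $n\ge2$, the worst-case broadcast time of sequences of rooted trees in which the root changes at most once is $\lfloor3n/2\rfloor-2$.*

*Proof.* The lower bound is Lemma 6. For the upper bound, consider a blocking sequence of $a$ trees with root $f$, followed by $b$ trees with root $g$. We show that $a+b\le 3n/2-3$.

**Case 1:** $f\in K_a(g)$. Then the root of every round knows $f$, so $S_t(f)$ grows in every round by Lemma 1. Since the sequence is blocking, $1+a+b\le n-1$. Thus $a+b\le n-2\le3n/2-3$.

**Case 2:** $f\notin K_a(g)$. Choose $y$ by Lemma 5. As $g$ knows $y$, the set $S_t(y)$ grows in each of the last $b$ rounds, so $|S_a(y)|+b\le n-1$. With $j=a+1$ and $\ell=n-1$, this gives
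$$a+b\;\le\; j-1+\ell-\frac{j(j+1)}{2\ell}\;=\;\frac{3(\ell-1)}2-\frac{(\ell-j)(\ell-j-1)}{2\ell}.$$
A product of two consecutive integers is non-negative. Hence $a+b\le3(\ell-1)/2=3n/2-3$. ∎

**Remark 1.** Case 2 only uses that $K_a(g)$ contains none of the first $a$ roots. The upper bound therefore also holds for any number of root changes, provided that the last root has not heard of any earlier root when it takes over.

## 6 Conclusion

We have shown that paths are not the worst case for broadcast in undirected dynamic trees, since degree four suffices to force $3n/5-O(1)$ rounds. For rooted trees, the leading constant $c$ exists, is attained by binary trees, and is approached by trees of bounded height. With one change of root, the broadcast time is exactly $\lfloor3n/2\rfloor-2$.

The asymptotic value of $U(n)$ remains open, as does the question whether $c=3/2$. Our results narrow down the latter question in two ways. To prove $c=3/2$, it suffices to consider binary trees. To refute it, it suffices to find a single blocking sequence of more than $3m/2$ trees on some number $m$ of nodes, and such a sequence must change its root at least twice.

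## References

1. Charron-Bost, B., Függer, M., Nowak, T.: Approximate consensus in highly dynamic networks: The role of averaging algorithms. In: ICALP 2015, pp. 528–539. Springer (2015)
2. Charron-Bost, B., Schiper, A.: The Heard-Of model: Computing in distributed systems with benign faults. Distributed Computing 22(1), 49–71 (2009)
3. El-Hayek, A., Henzinger, M., Schmid, S.: Asymptotically tight bounds on the time complexity of broadcast and its variants in dynamic networks. In: ITCS 2023. arXiv:2211.10151
4. Függer, M., Nowak, T., Winkler, K.: On the radius of nonsplit graphs and information dissemination in dynamic networks. Discrete Applied Mathematics 282 (2020). arXiv:1901.06824
5. Kuhn, F., Lynch, N., Oshman, R.: Distributed computation in dynamic networks. In: STOC 2010, pp. 513–522. ACM (2010)
6. Schwarz, M., Zeiner, M., Schmid, U.: Linear-time data dissemination in dynamic networks. arXiv:1701.06800 (2017). Journal version: Zeiner, M., Schwarz, M., Schmid, U.: On linear-time data dissemination in dynamic rooted trees. Discrete Applied Mathematics 255 (2019)

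Theorem and section numbers for [3] and [6] refer to the arXiv versions.
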